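\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ID}{\mathbf{ID}(\rhd)}
\newcommand{\IA}{\mathbf{IA}_0(\rhd)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform Khintchine theorems for monotone convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$th monotone convolution power of any probability measure on $\R$ lies within $C/n$ of an explicit monotonically infinitely divisible law, in a metric stronger than weak convergence. The constant is absolute and the rate is optimal. In the Kolmogorov distance, the optimal uniform rate for symmetric measures is $n^{-1/2}$. Without symmetry the analogues of the theorems of Prokhorov and Kolmogorov are false, and we determine all measures whose powers approach the infinitely divisible laws in that distance.
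\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to measure how far a monotone convolution power $\mu^{\rhd n}$ can be from being infinitely divisible. We write $\mathbf P(\R)$ for the probability measures on $\R$, $\ID$ for the $\rhd$-infinitely divisible ones, and $\IA$ for the weak limits of sequences $\mu_n^{\rhd k_n}$ with $k_n\to\infty$. Soong and Hasebe \cite[Theorem~1.1]{SH26} recently proved the Khintchine theorem
\[
\IA=\ID,
\]
which had been conjectured in \cite{FHS20}. Convergence to a given infinitely divisible law was characterized earlier by Anshelevich and Williams \cite{AW14}. Both results are qualitative and concern convergent sequences.

Much more is known for classical convolution. Prokhorov showed that the Kolmogorov distance from $\mu^{*n}$ to the infinitely divisible laws tends to zero for every $\mu$. Kolmogorov showed that this holds uniformly in $\mu$, and Arak found the exact uniform rate $n^{-2/3}$; see \cite{AZ88}. Chistyakov and G\"otze proved the free analogue of Prokhorov's theorem, with bounds that depend on $\mu$; see \cite{CG20}. For monotone convolution, the rates that we know of concern particular limit theorems under moment assumptions, such as the Berry--Esseen bounds in \cite{ASW18,ABT22}. We treat the monotone versions of the problems of Prokhorov and Kolmogorov.

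Let $G_\mu$ be the Cauchy transform of $\mu$, and put $F_\mu=1/G_\mu$ and $E(z)=F_\mu(z)-z$. The solution of
\begin{equation}\label{eq:ode}
\partial_t\Phi_t(z)=E(\Phi_t(z)),\qquad \Phi_0(z)=z,\qquad z\in\C^+,
\end{equation}
has the form $\Phi_t=F_{\mu^{[t]}}$ with $\mu^{[t]}\in\ID$. We call the measures $\mu^{[t]}$ the \emph{accompanying laws} of $\mu$. The formula
\[
d(\lambda,\nu):=\sup_{z\in\C^+}\frac{(\Im z)^2}{|z|}\,|G_\lambda(z)-G_\nu(z)|
\]
defines a dilation invariant metric on $\mathbf P(\R)$, and convergence in $d$ implies weak convergence. Our first result needs no assumption on $\mu$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that
\begin{equation}\label{eq:main}
\Im z\,\bigl|G_{\mu^{\rhd n}}(z)-G_{\mu^{[n]}}(z)\bigr|\le\frac Cn\cdot\frac{|z|}{\Im z}
\end{equation}
for all $\mu\in\mathbf P(\R)$, $n\in\N$ and $z\in\C^+$, and
\[
\frac cn\le\sup_{\mu\in\mathbf P(\R)}d\bigl(\mu^{\rhd n},\ID\bigr)\le\frac Cn .
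\]
\end{theorem}

The factor $|z|/\Im z$ is also of optimal order; see Remark~\ref{rem:weight}. A short compactness argument recovers the theorem of Soong and Hasebe, now with an error of order $1/k_n$.

\begin{corollary}\label{cor:SH}
If $k_n\to\infty$ and $\mu_n^{\rhd k_n}$ converges weakly to $\mu\in\mathbf P(\R)$, then so does $\mu_n^{[k_n]}$, and $\mu\in\ID$.
\end{corollary}

Next, let $d_K$ be the Kolmogorov distance, that is, the uniform distance between distribution functions. For symmetric measures we find the exact order in Kolmogorov's problem. The accompanying law has to be taken at a slightly earlier time, which does not depend on $\mu$.

\begin{theorem}\label{thm:sym}
Put $t_n:=n-\frac14\log n$. There is an absolute constant $C$ such that
\[
d_K\bigl(\mu^{\rhd n},\mu^{[t_n]}\bigr)\le\frac C{\sqrt n}
\]
for all symmetric $\mu\in\mathbf P(\R)$ and all $n\in\N$. For $\mu=\frac12(\delta_{-1}+\delta_1)$ we have $d_K(\mu^{\rhd n},\ID)\ge 1/(4\sqrt{2n})$.
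\end{theorem}

The correction $\frac14\log n$ is forced up to a bounded term; see Remark~\ref{rem:time}. One might expect the symmetry to be removable, as it is in the classical case. It is not: even Prokhorov's theorem fails, and we can say exactly when. Call $\mu$ \emph{drifting} if it has a finite mean $m\ne0$ and
\[
\int_{\{m\xi>0\}}\xi^2\d\mu(\xi)<\infty .
\]
Let $d_L\le d_K$ denote the L\'evy distance.

\begin{theorem}\label{thm:pro}
Let $\mu\in\mathbf P(\R)$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\mu$ is not drifting, then $d_K(\mu^{\rhd n},\mu^{[n]})\to0$.
\item If $\mu$ is drifting and $\mu\notin\ID$, then $\liminf_{n}d_L(\mu^{\rhd n},\ID)>0$.
\end{enumerate}
\end{theorem}

Thus $d_K(\mu^{\rhd n},\ID)\to0$ if and only if $\mu$ is infinitely divisible or is not drifting. For example, the powers of $\frac12(\delta_0+\delta_1)$ stay away from $\ID$.

The proofs view the iteration of $F_\mu$ as Euler's scheme for \eqref{eq:ode}, in the spirit of \cite{AW14}. The idea of applying the Schwarz--Pick lemma to $F_\mu-\mathrm{id}$ along an orbit comes from \cite{SH26}. We combine it with a Lindeberg-type interpolation (compare \cite{ABT22}) and with two-point estimates for a primitive of $1/E$. The substitution $z\mapsto z^2$ in the symmetric case is familiar from \cite{Wan14,ASW18}. Part (2) of Theorem~\ref{thm:pro} uses the conjugation along a backward orbit introduced by Poggi-Corradini \cite{PC03}; see also \cite{Ivr26}.

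Section~\ref{sec:pre} sets up the tools. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}, Theorem~\ref{thm:sym} in Section~\ref{sec:sym}, and Theorem~\ref{thm:pro} in Section~\ref{sec:pro}.

\section{Preliminaries}\label{sec:pre}

The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ for an absolute constant $C$. We use the definitions
\[
G_\lambda(z)=\int_\R\frac{\d\lambda(\xi)}{z-\xi},\qquad F_{\mu\rhd\nu}=F_\mu\circ F_\nu .
\]
Weak convergence in $\mathbf P(\R)$ is equivalent to locally uniform convergence of these transforms. Let $\mathcal N$ be the class of analytic maps $\C^+\to\C^+\cup\R$. For $\lambda\in\mathbf P(\R)$, the function $F_\lambda-\mathrm{id}$ belongs to $\mathcal N$ and is $o(|z|)$ as $z\to\infty$ non-tangentially \cite{BV93}. The following facts are from \cite{BP78,Mur00,Bel05}; see also \cite[Theorem~1.1 and Section~2.3]{AW14}.

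\begin{lemma}\label{lem:ID}
For $E\in\mathcal N$, equation \eqref{eq:ode} defines injective analytic self-maps $\Phi_t$ of $\C^+$ for all $t\ge0$. If $E(iy)/y\to0$ as $y\to\infty$, then each $\Phi_t$ equals $F_\lambda$ for some $\lambda\in\ID$. A probability measure $\lambda$ is in $\ID$ if and only if $F_\lambda=\Phi_1$ for some $E\in\mathcal N$.
\end{lemma}

In the last statement the condition $E(iy)/y\to0$ is automatic, because $\Im\Phi_1(z)\ge e^b\Im z$ with $b=\lim E(iy)/(iy)$.

Fix $E\in\mathcal N$ with $E\not\equiv0$, so that $E$ has no zeros, and put
\[
a(z):=\frac{\Im E(z)}{\Im z}\le s(z):=\frac{|E(z)|}{\Im z}.
\]
The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
|E'(z)|\le a(z),\qquad |E(z)-E(w)|\le|z-w|\sqrt{a(z)a(w)} .
\end{equation}
Let $\varrho$ be the hyperbolic distance, with line element $|\mathrm dz|/\Im z$. By \eqref{eq:SP}, $\log|E|$ is $1$-Lipschitz and $\log s$ is $2$-Lipschitz for $\varrho$. If $\Im E>0$, then $\log a$ is $2$-Lipschitz as well; this is Harnack's inequality. Upwards along a vertical line, $s$ is nonincreasing and $|E(z)|\Im z$ is nondecreasing. We shall also use the elementary bounds
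\begin{equation}\label{eq:hyp}
e^{\varrho(z,w)}\le\frac{|w-\bar z|^2}{\Im z\,\Im w},\qquad |w-z|\le\bigl(e^{\varrho(z,w)}-1\bigr)\Im z .
\end{equation}

Along a trajectory of \eqref{eq:ode} we have $|\partial_t\log E(\Phi_t)|\le a(\Phi_t)=\partial_t\log\Im\Phi_t$. Hence, with $R=\Im\Phi_t(z)/\Im z$,
\begin{equation}\label{eq:flow}
\Phi_t'(z)=\frac{E(\Phi_t(z))}{E(z)},\qquad|\log\Phi_t'(z)|\le\log R,\qquad \frac{s(z)}{R^2}\le s(\Phi_t(z))\le s(z).
\end{equation}
Let $h$ be a primitive of $1/E$, so that $h(\Phi_t(z))=h(z)+t$. The map $h$ is injective, since $\C^+$ is convex and either $\Im h'<0$ or $h'$ is constant. The next lemma bounds the complex time needed to go from one point to another.

\begin{lemma}\label{lem:two}
Let $z,w\in\C^+$ with $y:=\Im z\le Y:=\Im w$. Put $R=Y/y$, $\ell=1+\log R$, $M=|w-\bar z|$ and $T=h(w)-h(z)$. Then
\begin{align*}
\mathrm{(a)}\ \ &|T|\le\frac{2MR}{|E(z)|}+\frac MY|\Im T|,&
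\mathrm{(b)}\ \ &|T|\le\frac My\Bigl(\frac{2\ell}{s(w)}+|\Im T|\Bigr),\\
\mathrm{(c)}\ \ &|T|\le\frac{4\ell M^3}{Y^3s(w)},&
\mathrm{(d)}\ \ &|T|\le\frac{M^2}{yY\sqrt{s(z)s(w)}} .
\end{align*}
\end{lemma}

\begin{proof}
Let $g=1/E$. Then $\Im g\le0$ and $|g'(\zeta)|\le|\Im g(\zeta)|/\Im\zeta$. Therefore, on a horizontal segment $I$ at height $v$, the oscillation of $g$ is at most $v^{-1}|\Im\int_Ig|$. Note also that $M\ge\max\{Y,|w-z|\}$.

(a) Integrate $g$ vertically from $z$ up to height $Y$, and then horizontally to $w$. The vertical part $T_1$ satisfies $|T_1|\le\frac12YR|g(z)|$. On the horizontal part,
\[
|g|\le R|g(z)|+\frac{|\Im T|+|T_1|}{Y}\le\frac32R|g(z)|+\frac{|\Im T|}Y .
\]
Adding the two contributions gives (a).

(b) Integrate horizontally at height $y$, and then vertically up to $w$. Now the vertical part satisfies $|T_1|\le Y|g(w)|\log R$, and on the horizontal part
\[
|g|\le R|g(w)|+\frac{|\Im T|+|T_1|}y\le R\ell|g(w)|+\frac{|\Im T|}y .
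\]

(c) On the segment $[z,w]$, \eqref{eq:hyp} gives $|g(\zeta)|\le4M^2|g(w)|/(Y\Im\zeta)$, and the integral of $|\mathrm d\zeta|/\Im\zeta$ is at most $M\ell/Y$.

(d) Parametrize the geodesic from $z$ to $w$ by arc length $u\in[0,\varrho]$. Then
\[
|T|\le\int_0^\varrho\min\Bigl\{\frac{e^{2u}}{s(z)},\frac{e^{2(\varrho-u)}}{s(w)}\Bigr\}\d u\le\frac{e^\varrho}{\sqrt{s(z)s(w)}},
\]
and \eqref{eq:hyp} applies.
\end{proof}

If $\mu=\delta_m$, then $\mu^{[t]}=\delta_{mt}$ and our upper bounds are trivial. From now on $\mu$ is not a point mass, $F=F_\mu$ and $E=F-\mathrm{id}$; thus $\Im E>0$. We write $z_j=F^{\circ j}(z)$ and $\eps=1/100$. By the Schwarz--Pick lemma for $F$, the quantity $s^2/(1+a)=|F(z)-z|^2/(\Im z\,\Im F(z))$ does not increase along an orbit. Since $a\le s$, it follows that
\begin{equation}\label{eq:step}
s(z)\le\tfrac12\quad\Longrightarrow\quad s(z_j)\le\sqrt2\,s(z)\quad(j\ge0).
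\end{equation}

We now interpolate between the orbit and the flow. Fix $n$. For $t=j+u\in[0,n]$, with $j$ an integer and $0\le u<1$, put
\[
\zeta(t)=z_j+uE(z_j),\qquad\beta(t)=\frac{E(z_j)}{E(\zeta(t))}-1,\qquad W(t)=\Phi_{n-t}(\zeta(t)).
\]
Then $W(0)=\Phi_n(z)$ and $W(n)=z_n$. Let $\Gamma_t$ be the curve that follows the polygon $\zeta$ from $z$ to $\zeta(t)$, and then the flow to $W(t)$. The height increases strictly along $\Gamma_t$. Put $R(t)=\Im W(t)/\Im z$ and $T(t)=h(W(t))-h(z)$.

\begin{lemma}\label{lem:int}
Suppose that $s(z)\le\eps$. Then the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item $s(q)\le2s(p)$ whenever $q$ comes after $p$ on $\Gamma_t$.
\item $T(t)=n+\int_0^t\beta$, $|T(t)|\ge n/2$ and $|\Im T(t)|\le2\log R(t)$.
\item $\int_0^nR^{-1/4}|\beta|\d t\le8$, and
\[
G_{\mu^{\rhd n}}(z)-G_{\mu^{[n]}}(z)=-\int_0^n\frac{E(W)}{W^2}\,\beta\d t .
\]
\item $\Im z\,|G_{\mu^{\rhd n}}(z)-G_{\mu^{[n]}}(z)|\le16s(z)$.
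\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:step}, each edge of the polygon has hyperbolic length at most $\sqrt2\eps$. Hence $a$, $s$ and $|E|$ vary on it by a factor at most $1.03$. Together with \eqref{eq:step} and \eqref{eq:flow}, this gives (1). By \eqref{eq:SP},
\[
|\beta(t)|\le1.1\,a(z_j)\le\min\Bigl\{\frac12,\ 2\frac{\mathrm d}{\mathrm dt}\log\Im\zeta(t)\Bigr\}.
\]
The first identity in \eqref{eq:flow} gives $W'=E(W)\beta$. Since $R(t)\ge\Im\zeta(t)/\Im z$, we obtain (2) and (3). Finally, $\Im z\,|E(W)|/|W|^2\le s(W)/R\le2s(z)/R$, which gives (4).
\end{proof}

To pass to distribution functions, put
\[
U_\lambda(z):=\frac1\pi\int_\R\arg(z-\xi)\d\lambda(\xi).
\]
This is the imaginary part of a primitive of $G_\lambda/\pi$, and $U_\lambda(x+iy)\to\frac12$ as $y\to\infty$. We need a form of Pleijel's inequality \cite{Ple63}.

\begin{lemma}\label{lem:ple}
If $z=x+iy\in\C^+$ and $r\in[x-y,x+y]$, then
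\[
|\lambda((r,\infty))-U_\lambda(z)|\lesssim y|G_\lambda(z)| .
\]
\end{lemma}

\begin{proof}
With $v=(\xi-x)/y$, we have
\[
\mathbf 1_{\{\xi>r\}}-\Bigl(\frac12+\frac{\arctan v}\pi\Bigr)-\frac{v}{\pi(1+v^2)}=O\Bigl(\frac1{1+v^2}\Bigr).
\]
The bracket equals $\arg(z-\xi)/\pi$. The integrals of $v/(1+v^2)$ and $1/(1+v^2)$ against $\lambda$ are $-y\Re G_\lambda(z)$ and $-y\Im G_\lambda(z)$.
\end{proof}

\section{Uniform approximation of iid powers}\label{sec:main}

We prove Theorem~\ref{thm:main}. Fix $n$ and $z=x+iy\in\C^+$.

\medskip
\noindent\textbf{Step 1: The bound \eqref{eq:main} holds if $s(z)\le\eps$.}
Fix $t$, and use the notation of Lemma~\ref{lem:two} for the points $z$ and $W=W(t)$. Parts (b) and (c) of that lemma and Lemma~\ref{lem:int} give
\[
n\,s(W)\lesssim\ell\min\Bigl\{\frac My,\frac{M^3}{Y^3}\Bigr\},\qquad M\le|z|+|W| .
\]
We must estimate $y|E(W)|/|W|^2=yYs(W)/|W|^2$. If $|W|\le|z|$, the first bound shows that this is $O(\ell|z|/(nyR))$. If $|W|\ge|z|$, the geometric mean of the two bounds shows that it is $O(\ell/(n\sqrt R))$. In both cases
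\[
\frac{y|E(W)|}{|W|^2}\lesssim\frac{|z|}{ny}\,R^{-1/4},
\]
and \eqref{eq:main} follows from Lemma~\ref{lem:int}(3).

\medskip
\noindent\textbf{Step 2: Contraction in the region of large steps.}
Suppose that $s(z)>\eps$. There is $\eta>y$ such that $z_*=x+i\eta$ satisfies $s(z_*)=\eps$. Let $\phi$ be either $F^{\circ n}$ or $\Phi_n$, and put $w=\phi(z_*)$. We show that
\begin{equation}\label{eq:contr}
e^{\varrho(\phi(z),w)}-1\lesssim\frac\eta y\sqrt{s(w)} .
\end{equation}
For $u\ge0$ let $p=p(u)=x+i\eta e^{-u}$, and let $D(p)=|\phi'(p)|\Im p/\Im\phi(p)\le1$ be the hyperbolic derivative. We first claim that
\begin{equation}\label{eq:D}
D(p)\lesssim e^{2u}s(\phi(p)).
\end{equation}
For $\phi=\Phi_n$ this holds because $D(p)=s(\phi(p))/s(p)$ and $s(p)\ge\eps$.

Let $\phi=F^{\circ n}$ and $p_j=F^{\circ j}(p)$. If $s(p_n)>\eps$, there is nothing to prove. Otherwise let $j\le n$ be the first index with $s(p_j)\le\eps$. We check that $s(p_j)\gtrsim e^{-2u}$. This is clear for $j=0$. For $j\ge1$, the orbits of $p$ and $z_*$ stay within hyperbolic distance $u$ of each other, so
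\[
A:=1+a(p_{j-1})=\frac{\Im p_j}{\Im p_{j-1}}\le2e^{2u}.
\]
If $|E(p_j)|\ge\frac12|E(p_{j-1})|$, then $s(p_j)\ge\eps/(2A)$. If not, \eqref{eq:SP} gives $a(p_{j-1})a(p_j)\ge\frac14$, and so $s(p_j)\ge1/(4A)$.

By \eqref{eq:SP}, $F$ is injective on $\{s<1\}$. On the disc with centre $p_j$ and radius $\frac12\Im p_j$ we have $s\le4\eps$. Hence, by \eqref{eq:step}, $\psi=F^{\circ(n-j)}$ is injective on this disc, which contains $p_{j+1}$. Koebe's growth theorem gives
\[
|\psi'(p_j)|\,|E(p_j)|\le4|\psi(p_{j+1})-\psi(p_j)|=4|E(p_n)| .
\]
Since $F^{\circ j}$ does not expand $\varrho$, we get $D(p)\le4s(p_n)/s(p_j)$. This proves \eqref{eq:D}.

Now let $r(u)=\varrho(\phi(p(u)),w)$. Then $r(0)=0$, and \eqref{eq:D} gives, for almost every $u$,
\[
r'(u)\le\min\{1,X(u)e^{2r(u)}\},\qquad X(u):=C_1s(w)e^{2u},
\]
with $C_1$ absolute. Integrating yields $1-e^{-2r}\le X$. Thus $e^r-1\le X$ as long as $X\le\frac12$. If $X(u)>\frac12$, let $u_0\ge0$ be the first point with $X(u_0)\ge\frac12$. Then $e^{r(u)}\le\sqrt2\,e^{u-u_0}\le2\sqrt{X(u)}$. So $e^r-1\le2\sqrt X$ always, and $u=\log(\eta/y)$ gives \eqref{eq:contr}.

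\medskip
\noindent\textbf{Step 3: The bound \eqref{eq:main} holds if $s(z)>\eps$.}
Keep the notation of Step 2, and put $Y=\Im w$ and $R=Y/\eta$. Inversion $\zeta\mapsto-1/\zeta$ preserves $\varrho$, so \eqref{eq:hyp} and \eqref{eq:contr} give
\[
y\Bigl|\frac1{\phi(z)}-\frac1w\Bigr|\lesssim J:=\frac{\eta Y\sqrt{s(w)}}{|w|^2}.
\]
The point $w$ is $W(0)$ or $W(n)$ for the interpolation started at $z_*$, so Lemma~\ref{lem:int}(2) applies. If $|w|\ge|z_*|$, Lemma~\ref{lem:two}(d) gives $J\lesssim1/n$. If $|w|<|z_*|$, Lemma~\ref{lem:two}(a) gives $n\lesssim|z_*|R/\eta$, and hence $J\le1/R\lesssim|z_*|/(n\eta)$. As $|z_*|/\eta\le|z|/y$, we have shown that
\[
y\Bigl|\frac1{\phi(z)}-\frac1{\phi(z_*)}\Bigr|\lesssim\frac{|z|}{ny}
\]
for both choices of $\phi$. Step 1 at the point $z_*$ and the triangle inequality now give \eqref{eq:main}.

\medskip
\noindent\textbf{Step 4: The lower bound.}
Take $\mu=\frac12(\delta_{-1/\sqrt n}+\delta_{1/\sqrt n})$, so that $F(z)=z-1/(nz)$. Then $F^{\circ j}(i)=iy_j$ with $1\le y_j\le2$ for $j\le n$, and
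\[
|(F^{\circ n})'(i)|\,\Im F^{\circ n}(i)=\prod_{j<n}\Bigl(1-\frac1{ny_j^2}\Bigr)\Bigl(1+\frac1{ny_j^2}\Bigr)\le1-\frac1{32n}.
\]
On the other hand, every $\lambda\in\ID$ satisfies $|F_\lambda'(i)|\Im F_\lambda(i)\ge1$ by \eqref{eq:flow}. Let $\delta=d(\mu^{\rhd n},\lambda)$. By Cauchy's estimate, the two Cauchy transforms and their first derivatives differ by $O(\delta)$ at $i$. Since $|G_{\mu^{\rhd n}}(i)|\ge\frac12$, the same is true of the reciprocal transforms when $\delta$ is smaller than an absolute constant. Hence $\delta\gtrsim1/n$, and Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:SH}]
By \eqref{eq:main}, $\lambda_n:=\mu_n^{[k_n]}$ converges weakly to $\mu$. Let $F_{\lambda_n}$ be the time-one map of $V_n\in\mathcal N$. Lemma~\ref{lem:two}(a), with $z=i$, $w=F_{\lambda_n}(i)$ and $T=1$, shows that $V_n(i)$ is bounded. So a subsequence of $(V_n)$ converges locally uniformly to some $V\in\mathcal N$. The flows then converge, and $F_\mu$ is the time-one map of $V$. Lemma~\ref{lem:ID} gives $\mu\in\ID$.
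\end{proof}

\section{Symmetric measures}\label{sec:sym}

We prove Theorem~\ref{thm:sym}. Let $\mu$ be symmetric; then so are $\mu^{\rhd n}$ and $\mu^{[t]}$. The Nevanlinna representation of $E$ takes the form
\[
E(z)=\int_\R\frac z{\xi^2-z^2}\d\sigma(\xi),
\]
where $\sigma$ is a positive measure with $\int(1+\xi^2)^{-1}\d\sigma<\infty$. Consequently,
\begin{equation}\label{eq:b}
E(z)=bz-b^*\bar z,\qquad b=\int\frac{\xi^2\d\sigma(\xi)}{|\xi^2-z^2|^2},\qquad b^*=\int\frac{|z|^2\d\sigma(\xi)}{|\xi^2-z^2|^2},
\end{equation}
and $a=b+b^*$. Throughout, $z=x+iy$ with $x\ge0$.

\medskip
\noindent\textbf{Step 1: For $w=\Phi_t(z)$ we have}
\begin{equation}\label{eq:beur}
t\,s(z)\lesssim|w|^2/y^2 .
\end{equation}
If $|w|\ge|z|/2$, this follows from Lemma~\ref{lem:two}(a), since $M\le3|w|$ and $R\le|w|/y$. Otherwise $y\le|w|<|z|/2$, so that $x\ge|z|/2$. The function
\[
B(\omega)=\int\frac{2\omega}{\xi^2-\omega}\d\sigma(\xi)
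\]
belongs to $\mathcal N$ and satisfies $B(z^2)=2zE(z)$. The flow $\Phi_t$ preserves the imaginary axis and hence the open first quadrant. Therefore $t\mapsto\Phi_t(z)^2$ is a trajectory of $B$ in $\C^+$. Apply Lemma~\ref{lem:two}(a) to $B$ at $z^2$ and $w^2$, where $M\le2|z|^2$ and $R\le|w|^2/(2xy)$. We get $t\le|z||w|^2/(xy|E(z)|)$, which implies \eqref{eq:beur}.

\medskip
\noindent\textbf{Step 2: The time lag of the orbit.}
Define
\[
\Theta=\frac{|z|}y,\qquad P=\frac{2|z_n|^2}{y|z|},\qquad L=1+\log P .
\]
We claim that if $s(z)\le\eps$, then $P\ge1$ and
\begin{equation}\label{eq:lag}
h(z_n)-h(z)=n-\tfrac14\log\Theta+O(L),\qquad s(z_n)\lesssim\frac{\Theta L}n .
\end{equation}
Write $z_j=x_j+iy_j$. A subscript $j$ on $a,b,b^*,s$ means evaluation at $z_j$, and all sums run over $0\le j<n$. By \eqref{eq:b},
\[
x_{j+1}=x_j(1+b_j-b_j^*)\ge0,\qquad y_{j+1}=y_j(1+a_j).
\]
So $\kappa_j=x_j/y_j$ satisfies $\kappa_j-\kappa_{j+1}=2\kappa_jb_j^*/(1+a_j)\ge\kappa_jb^*_j$. Hence
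\begin{equation}\label{eq:kappa}
0\le\kappa_j\le\Theta,\qquad\sum\kappa_jb_j^*\le\Theta .
\end{equation}

Put $p_j=b_j+b_j^*/(1+\kappa_j)$, so that $p_j\le a_j\le(1+\kappa_j)p_j$. The quantities $Q_j=y_j(x_j+y_j)$ satisfy
\[
\frac{Q_{j+1}}{Q_j}=(1+a_j)(1+e_j),\qquad e_j=\frac{\Re E(z_j)+\Im E(z_j)}{x_j+y_j}.
\]
Here $a_j+e_j=2p_j$ by \eqref{eq:b}, and $|a_je_j|\le2s_ja_j/(1+\kappa_j)\le p_j$. Thus $Q_{j+1}/Q_j\ge1+p_j$. Since $Q_n/Q_0\le P$, we obtain $P\ge1$ and
\begin{equation}\label{eq:p}
\sum p_j\le2\log P .
\end{equation}
By \eqref{eq:b}, $s_j\le(1+\kappa_j)a_j\le(1+2\kappa_j)p_j+\kappa_jb_j^*$. Therefore $\sum s_j\lesssim\Theta L$, and \eqref{eq:step} gives the second part of \eqref{eq:lag}.

For the first part, let $\zeta=z_j+uE(z_j)$ with $0\le u\le1$. Then $|\xi^2-\zeta^2|\ge\frac12|\xi^2-z_j^2|$ for real $\xi$, and so
\[
|\zeta E(\zeta)-z_jE(z_j)|=\Bigl|\int\frac{\xi^2(\zeta^2-z_j^2)\d\sigma(\xi)}{(\xi^2-\zeta^2)(\xi^2-z_j^2)}\Bigr|\le6b_j|z_jE(z_j)| .
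\]
It follows that $E(z_j)/E(\zeta)=(\zeta/z_j)(1+O(b_j))$, that is,
\[
\beta(j+u)=uE(z_j)/z_j+O(p_j).
\]
Moreover, $|E(z_j)/z_j|$ is bounded both by $a_j$ and by $2s_j/(1+\kappa_j)$, so its square is at most $p_j$. Hence
\[
\int_j^{j+1}\beta\d t=\frac12\log\frac{z_{j+1}}{z_j}+O(p_j).
\]
Sum over $j$, and use \eqref{eq:p}, Lemma~\ref{lem:int}(2) and $|z_n/z|^2=P/(2\Theta)$. This proves \eqref{eq:lag}.

\medskip
\noindent\textbf{Step 3: Comparison at good points.}
Call $z$ \emph{good} if $s(z)\le\eps$ and $\Theta L^2\le\eps_1n$, where $\eps_1<1$ is a small absolute constant. For such a point, put $\tau=h(z_n)-h(z)-t_n$. By \eqref{eq:lag}, $\tau=\frac14\log(n/\Theta)+O(L)$, and
\begin{equation}\label{eq:tau}
s(z_n)|\tau|\lesssim\frac{\Theta L}n\Bigl(L+\log\frac n\Theta\Bigr)\lesssim\sqrt{\eps_1}.
\end{equation}
Fix $\eps_1$ so that $s(z_n)|\tau|\le\frac1{10}$.

On the disc with centre $z_n$ and radius $\frac12\Im z_n$ we have $|E|\le2|E(z_n)|$. So the solution of $\gamma'=-\tau E(\gamma)$, $\gamma(0)=z_n$, stays in this disc up to time one. It satisfies $h(\gamma(1))=h(z)+t_n$. As $h$ is injective, $\gamma(1)=w:=\Phi_{t_n}(z)$. Therefore
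\begin{equation}\label{eq:close}
|w-z_n|\le2|\tau|s(z_n)\Im z_n\le|z_n|/5 .
\end{equation}
Put $\nu=\mu^{[t_n]}$. Since $y^2/|z_n|^2=2/(P\Theta)$ and $L^2\lesssim\sqrt P$, the bounds \eqref{eq:tau} and \eqref{eq:close} give
\begin{equation}\label{eq:good}
y\,|G_{\mu^{\rhd n}}(z)-G_\nu(z)|\lesssim\frac{s(z_n)|\tau|}{\sqrt{P\Theta}}\lesssim\frac{\sqrt\Theta}n\Bigl(1+\log\frac n\Theta\Bigr).
\end{equation}

\medskip
\noindent\textbf{Step 4: The distribution functions.}
We may assume that $n$ exceeds an absolute constant. Fix $r>0$. Follow the imaginary axis down from $\infty$ to $ir$, and then the circle $|z|=r$ towards $r$. At the start of this path $s\to0$, $\Theta=1$ and $P\to2$, so both inequalities defining good points are strict. At the end $\Theta\to\infty$. Hence there is a first point $z_*=x_*+iy_*$ at which one of them becomes an equality. The path is good up to and including $z_*$, and $|r-x_*|\le y_*$.

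If $\Theta L^2=\eps_1n$ at $z_*$, then $P\Theta\gtrsim n$ there, so $y_*/|F^{\circ n}(z_*)|\lesssim n^{-1/2}$. If $s(z_*)=\eps$, then \eqref{eq:beur} gives $y_*/|\Phi_{t_n}(z_*)|\lesssim n^{-1/2}$. By \eqref{eq:close}, in either case
\[
y_*|G_{\mu^{\rhd n}}(z_*)|+y_*|G_\nu(z_*)|\lesssim n^{-1/2}.
\]
Both $U_{\mu^{\rhd n}}$ and $U_\nu$ equal $\frac12$ on the imaginary axis. At a good point $z=re^{i\theta}$ of the circle we have $\Theta=1/\sin\theta\le n$ and $|\mathrm dz|=y\Theta\,|\mathrm d\theta|$. So \eqref{eq:good} yields
\[
|U_{\mu^{\rhd n}}(z_*)-U_\nu(z_*)|\lesssim\frac1n\int_{1/n}^{\pi/2}\theta^{-3/2}\bigl(1+\log(n\theta)\bigr)\d\theta\lesssim n^{-1/2}.
\]
Lemma~\ref{lem:ple} now gives $|\mu^{\rhd n}((r,\infty))-\nu((r,\infty))|\lesssim n^{-1/2}$ for all $r>0$. Symmetry and one-sided limits cover the remaining half-lines.

\medskip
\noindent\textbf{Step 5: The lower bound.}
A measure $\lambda\in\ID$ has at most one atom. Indeed, if $p$ is an atom, then $F_\lambda(p+\delta z)/\delta\to z/\lambda(\{p\})$ locally uniformly as $\delta\downarrow0$. By Hurwitz's theorem, $F_\lambda$ takes the value $i\delta$ near $p$ for all small $\delta$. Two atoms would contradict the injectivity of $F_\lambda$.

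Let $\mu=\frac12(\delta_{-1}+\delta_1)$, so that $F(z)=z-1/z$. Put $r_0=0$ and define $r_k\ge1$ by $F(r_k)=r_{k-1}$. Then $r_1=1$ and $r_k^2\le r_{k-1}^2+2$. The rational function $F^{\circ n}$ vanishes at $\pm r_n$, with derivative
\[
\prod_{k=1}^n(1+r_k^{-2})\le2\prod_{k=2}^n(1-r_k^{-2})^{-1}=2r_n\le2\sqrt{2n}.
\]
Thus $\mu^{\rhd n}$ has two atoms of mass at least $1/(2\sqrt{2n})$. One of them is not an atom of $\lambda$, so $d_K(\mu^{\rhd n},\lambda)\ge1/(4\sqrt{2n})$. This completes the proof of Theorem~\ref{thm:sym}.

\begin{remark}\label{rem:time}
For this $\mu$, the law $\mu^{[t]}$ is the arcsine law on $[-\sqrt{2t},\sqrt{2t}]$, and $d_K(\mu^{[t]},\mu^{[t']})\ge\pi^{-1}\sqrt{1-t'/t}$ for $t'\le t$. By the theorem and the triangle inequality, $d_K(\mu^{\rhd n},\mu^{[t]})=O(n^{-1/2})$ forces $t=t_n+O(1)$. In particular, the choice $t=n$ gives an error of order at least $\sqrt{(\log n)/n}$.
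\end{remark}

\section{General measures in the Kolmogorov distance}\label{sec:pro}

We prove Theorem~\ref{thm:pro}. The first lemma translates the drift condition into the language of backward orbits, which are studied in general in \cite{PC03,Ivr26}.

\begin{lemma}\label{lem:back}
The measure $\mu$ is drifting if and only if there is a sequence $(w_k)_{k\ge0}$ in $\C^+$ with
\begin{equation}\label{eq:back}
F(w_{k+1})=w_k,\qquad\inf_k\Im w_k>0 .
\end{equation}
If $\mu$ is drifting with mean $m>0$, then $w_{k+1}-w_k\to m$, and $E(z+u)\to-m$ locally uniformly as $u\to+\infty$. If $\mu$ is not drifting, then $\sup_{\Im z\ge1}|G_{\mu^{\rhd n}}(z)|\to0$.
\end{lemma}

\begin{proof}
For $m>0$, consider the condition
\begin{equation}\label{eq:star}
\lim_{u\to+\infty}E(u+i)=-m,\qquad\int_0^\infty\Im E(u+i)\d u<\infty .
\end{equation}
By Harnack's inequality and \eqref{eq:SP}, it implies that $E(z+u)\to-m$ locally uniformly.

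We first show that \eqref{eq:star} holds exactly when $\mu$ is drifting with mean $m$. For $z=u+i$, direct computation gives
\[
\frac{zE}{F}=-\int\Bigl(\xi+\frac{\xi^2}{z-\xi}\Bigr)\d\mu,\qquad
\Im E=\Bigl|\frac Fz\Bigr|^2\Bigl(\int\frac{\xi^2\d\mu}{|z-\xi|^2}-\Bigl|\frac EF\Bigr|^2\Bigr).
\]
Suppose that $E(u+i)$ is bounded for $u\ge0$. Then $F/z\to1$ and $|E/F|^2$ is integrable in $u$. So the integral in \eqref{eq:star} is finite if and only if $\int\xi^2(\frac\pi2+\arctan\xi)\d\mu<\infty$, that is,
\[
\int_{\xi>0}\xi^2\d\mu+\int_{\xi<0}|\xi|\d\mu<\infty .
\]
Conversely, under this moment condition, dominated convergence gives $zE/F\to-\int\xi\d\mu$, and hence $E(u+i)\to-\int\xi\d\mu$. The equivalence follows.

Assume \eqref{eq:back}, and put $d_k=E(w_k)=w_{k-1}-w_k$. Then $\sum\Im d_k<\infty$ and $\sum a(w_k)<\infty$. By \eqref{eq:SP},
\[
|d_k/d_{k+1}-1|\le\sqrt{a(w_k)a(w_{k+1})},
\]
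so $d_k$ has a nonzero real limit $-m$. After reflecting $\mu$, we may suppose that $m>0$. Every point $u+i$ with $u$ large is then within bounded hyperbolic distance of some $w_k$, and each $w_k$ serves an interval of bounded length. Harnack's inequality and \eqref{eq:SP} give \eqref{eq:star}.

Assume \eqref{eq:star}. By Rouch\'e's theorem, every $w$ with $1\le\Im w\le2$ and $\Re w$ large has a preimage under $F$ within distance $\frac12\min\{m,1\}$ of $w+m$. Start from $w_0=u+2i$ and choose such preimages repeatedly. By Harnack's inequality, the total loss of height $\sum\Im E(w_k)$ is at most a constant depending on $m$ times $\int_u^\infty\Im E(\xi+i)\d\xi$. This is less than $1$ for large $u$. So the construction never stops, and \eqref{eq:back} holds.

Finally, suppose that the supremum in the lemma does not tend to zero. Along a subsequence there are points $p_n$ with $\Im p_n\ge1$ and $F^{\circ n}(p_n)$ bounded. Since $|F(z)|\to\infty$ as $z\to\infty$ in $\{\Im z\ge1\}$, the points $F^{\circ(n-k)}(p_n)$ are bounded for each fixed $k$. A diagonal argument gives \eqref{eq:back}.
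\end{proof}

For part (1) of the theorem we would like to integrate Lemma~\ref{lem:int}(4) along a vertical line. That integral can diverge when $\mu$ has very heavy tails. However, only the real part of the Cauchy transform is needed, and it obeys a better bound.

\begin{lemma}\label{lem:U}
If $s(z_*)\le\eps$, then $|U_{\mu^{\rhd n}}(z_*)-U_{\mu^{[n]}}(z_*)|\lesssim s(z_*)$ for all $n$.
\end{lemma}

\begin{proof}
After a dilation, $z_*=x+i$. Put $\theta=s(z_*)$ and write
\[
E(x+\zeta)=\gamma+\int\frac{1+\xi\zeta}{\xi-\zeta}\d\rho(\xi),\qquad|\gamma|\le\theta,\quad\rho(\R)\le\theta .
\]
For $r\ge1$ define
\[
\alpha(r)=\int\frac{1+\xi^2}{\xi^2+r^2}\d\rho,\qquad
\omega(r)=\frac{|\gamma|}r+\int\frac{(1+|\xi|)r}{\xi^2+r^2}\d\rho,\qquad q(r)=\frac{\omega(r)}{\alpha(r)} .
\]
These functions change by at most a bounded factor on each interval $[r,2r]$. The function $\alpha\le\theta$ is nonincreasing, and $\int_1^\infty\omega(r)\d r/r\lesssim\theta$. In the cone $|\Re\zeta|\le\Im\zeta=r$, with $r\ge1$, we have
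\begin{equation}\label{eq:cone}
E'(x+\zeta)=\alpha(r)+O(\omega(r)),\qquad E(x+\zeta)=\alpha(r)\zeta+O(r\omega(r)).
\end{equation}
The first estimate follows from
\[
\frac1{(\xi-\zeta)^{2}}-\frac1{\xi^2+r^2}=O\Bigl(\frac{r(r+|\xi|)}{(\xi^2+r^2)^2}\Bigr).
\]
The second is immediate for $\zeta=ir$, and follows in general by integrating the first horizontally.

Fix $y\ge1$ and $t\in[0,n]$, and use the interpolation started at $z=x+iy$. Put $W=W(t)$ and $Y=\Im W$. With $\widetilde\omega(v)=\omega(v)+\theta|x|v/(x^2+v^2)$, we claim that
\begin{equation}\label{eq:re}
\Bigl|\Re\frac{E(W)\beta(t)}{W^2}\Bigr|\lesssim\frac{|\beta(t)|}Y\int_y^{2Y}\widetilde\omega(v)\frac{\mathrm dv}v .
\end{equation}
Let $A(r)=\int_y^{2r}q(v)\d v/v$ for $r\ge y$. Then $A$ is increasing, and
\begin{equation}\label{eq:A}
q(r)\lesssim A(r),\qquad\alpha(r)A(r)\lesssim\int_y^{2r}\omega(v)\frac{\mathrm dv}v .
\end{equation}
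Write the point of $\Gamma_t$ at height $r$ as $x+r(k(r)+i)$, so that $k(y)=0$. Let $\delta$ be a small absolute constant. As long as $|k|\le1$ and $A\le\delta$, \eqref{eq:cone} gives $\Re E/\Im E=k+O(q)$ on $\Gamma_t$. Hence $rk'(r)=O(q(r))$ on the part that follows the flow. The same holds on an edge of the polygon, because there $k(r)$ is a convex combination of its value at the initial vertex $z_j$ and of $\Re E(z_j)/\Im E(z_j)$. Integrating, we find that $|k(r)|\lesssim A(r)$. So, if $\delta$ is small enough, the curve stays in the cone as long as $A(r)\le\delta$.

Suppose first that $A(Y)>\delta$. Let $r\ge y$ be the first height with $A(r)\ge\delta$. The point $p$ of $\Gamma_t$ at that height lies in the cone. By Lemma~\ref{lem:int}(1) and \eqref{eq:cone},
\[
s(W)\le2s(p)\lesssim\alpha(r)(1+q(r))\lesssim\alpha(r)A(r).
\]
Since $|E(W)/W^2|\le s(W)/Y$, \eqref{eq:re} follows from \eqref{eq:A}.

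Suppose next that $A:=A(Y)\le\delta$. Then
\[
W=(x+iY)(1+O(A)),\qquad E(W)=iY\alpha(Y)(1+O(A)).
\]
If $t=j+u$, integrating $E'$ from $z_j$ to $\zeta(t)$ gives $E(\zeta(t))/E(z_j)=1+b(1+O(A))$ for some real $b\in[0,\eps]$. Hence $\beta(t)=-|\beta(t)|(1+O(A))$. As $\Re[i(x+iY)^{-2}]=2xY/(x^2+Y^2)^2$, the left side of \eqref{eq:re} is at most a constant times
\[
\frac{|\beta(t)|}Y\Bigl(\alpha(Y)A+\frac{\theta|x|Y}{x^2+Y^2}\Bigr).
\]
Again \eqref{eq:re} follows from \eqref{eq:A}.

For $v\le2Y$ we have $1/Y\le\sqrt2\,(yvR)^{-1/2}$, where $R=Y/y$. Thus \eqref{eq:re} and Lemma~\ref{lem:int}(3) give
\[
\bigl|\Re(G_{\mu^{\rhd n}}-G_{\mu^{[n]}})(x+iy)\bigr|\lesssim\int_y^\infty\frac{\widetilde\omega(v)}{\sqrt{yv}}\frac{\mathrm dv}v .
\]
The integral of the right side over $y\ge1$ is at most $2\int_1^\infty\widetilde\omega(v)\d v/v\lesssim\theta$. Since $\partial_yU_\lambda=\Re G_\lambda/\pi$, the lemma follows.
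\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pro}\,{\rm(1)}]
Let $z=x+iy$ with $s(z)\le\eps$. Lemmas~\ref{lem:ple}, \ref{lem:U} and \ref{lem:int}(4) give
\begin{equation}\label{eq:fin}
\bigl|\mu^{\rhd n}((x,\infty))-\mu^{[n]}((x,\infty))\bigr|\lesssim s(z)+y\min\{|G_{\mu^{\rhd n}}(z)|,|G_{\mu^{[n]}}(z)|\}.
\end{equation}
Fix $\theta\in(0,\eps]$. Since $E(w)/w\to0$ non-tangentially, there is $Y_0\ge1$ such that $s(w)<\theta^3$ whenever $\Im w\ge\max\{Y_0,\theta|w|\}$. By Lemma~\ref{lem:back}, for all large $n$ we have $|G_{\mu^{\rhd n}}|\le\theta/Y_0$ on $\{\Im z\ge1\}$.

Given $x$, take the least $y\ge1$ with $s(x+iy)\le\theta$. If $y\le Y_0$, the right side of \eqref{eq:fin} is at most $2\theta$. If $y>Y_0$, then $s(z)=\theta$. In this case $w=\Phi_n(z)$ satisfies $y/|w|<\theta$. Otherwise $\Im w\ge\max\{Y_0,\theta|w|\}$ and $\Im w/y\le1/\theta$, and \eqref{eq:flow} would give $s(w)\ge\theta^3$. So the right side of \eqref{eq:fin} is again at most $2\theta$. Hence $\limsup_nd_K(\mu^{\rhd n},\mu^{[n]})\lesssim\theta$, and $\theta$ is arbitrary.
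\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pro}\,{\rm(2)}]
We may suppose that the mean $m$ is positive. Take $(w_k)$ as in \eqref{eq:back}, and put $c_n=\Re w_n$ and $v=\lim\Im w_k$. Assume that, along a subsequence, there are $\lambda_n\in\ID$ with
\begin{equation}\label{eq:ass}
G_{\mu^{\rhd n}}(z+c_n)-G_{\lambda_n}(z+c_n)\to0\quad\text{locally uniformly on }\C^+ .
\end{equation}
This is the case if $d_L(\mu^{\rhd n},\lambda_n)\to0$, because the L\'evy distance is translation invariant and $\xi\mapsto1/(z-\xi)$ has a bounded, integrable derivative. We show that $\mu\in\ID$, passing to further subsequences freely.

The maps $\psi_n(z)=F^{\circ n}(z+c_n)$ send $i\Im w_n$ to $w_0$, so we may assume that they converge to an analytic self-map $\psi$ of $\C^+$. We have $F(\psi_n(z))=\psi_n(z+E(z+c_n))$ and $\psi_n(w_{n+l}-c_n)=w_l$. By Lemma~\ref{lem:back}, in the limit
\begin{equation}\label{eq:psi}
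F(\psi(z))=\psi(z-m),\qquad\psi(p_l)=w_l,\quad\text{where }p_l:=lm+iv .
\end{equation}
In particular $\psi$ is not constant. By \eqref{eq:ass}, also $F_{\lambda_n}(z+c_n)\to\psi(z)$.

Let $F_{\lambda_n}$ be the time-one map of $V_n\in\mathcal N$. Fix $l$ so large that $lm\ge1$ and $\delta_l:=\log(\Im w_l/v)<\frac1{10}$. Note that $\delta_l>0$, and $\delta_l\to0$ as $l\to\infty$. Let $\gamma_n(t)$, $0\le t\le1$, be the trajectory of $V_n$ from $p_l+c_n$. Its endpoint tends to $w_l$, so for large $n$ \eqref{eq:flow} gives
\[
\Bigl|\log\frac{V_n(\gamma_n(t))}{V_n(\gamma_n(0))}\Bigr|\le2\delta_l .
\]
The total displacement is $-c_n(1+o(1))$. Therefore, for large $n$,
\begin{equation}\label{eq:V}
V_n(\gamma_n(t))/c_n=-1+O(\delta_l),\qquad0\le t\le1 .
\end{equation}
Taking $t=0$ and $t=1$, we see that $V_n(\cdot+c_n)/c_n$ and $V_n/c_n$ are locally bounded. We may assume that they converge to $V_0\in\mathcal N$ and $V\in\mathcal N$, respectively.

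We claim that $V_0\equiv-1$. Suppose that $V_0$ is not a real constant. Then $\Im V_0/|V_0|\ge\theta$ on the rectangle $K=[0,1]+i[v,2v]$, for some $\theta>0$. For each $l$ as above and all large $n$, the curve $\gamma_n$ crosses $K+c_n$ from the right side to the left, and so gains height at least $\theta/2$. Hence $\Im w_l-v\ge\theta/2$ for all large $l$, which is false. So $V_0$ is constant, and \eqref{eq:V} with $t=0$ and $l\to\infty$ proves the claim.

By \eqref{eq:flow}, $F_{\lambda_n}'V_n=V_n\circ F_{\lambda_n}$. Evaluating at $z+c_n$, dividing by $c_n$ and passing to the limit gives $-\psi'=V\circ\psi$. Thus $t\mapsto\psi(z-t)$ is a trajectory of $V$. By \eqref{eq:psi}, the time-$m$ map of $V$ agrees with $F$ on the open set $\psi(\C^+)$, and hence everywhere. Lemma~\ref{lem:ID} gives $\mu\in\ID$.
\end{proof}

\begin{remark}\label{rem:weight}
Let $\mu$ be drifting with mean $m>0$ and not infinitely divisible, and let $\lambda_n\in\ID$ be arbitrary. We have shown that \eqref{eq:ass} fails along every subsequence. By Vitali's theorem,
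\[
\liminf_{n\to\infty}\ \max_{|z-c_n-i|\le1/2}|G_{\mu^{\rhd n}}(z)-G_{\lambda_n}(z)|>0,
\]
while $c_n\sim mn$. So the factor $|z|/\Im z$ in \eqref{eq:main} cannot be replaced by a function of $|z|/\Im z$ of smaller order, whatever approximating laws are used. It also follows that the rate $1/n$ in Theorem~\ref{thm:main} is attained by a single measure, such as $\frac12(\delta_0+\delta_1)$.
\end{remark}

\end{document}
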